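\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Saturated $k$-simple drawings of prescribed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{$k$-simple} if any two edges have at most $k$
common points, and it is \emph{saturated} if no edge can be added without
destroying this property. We show that for large $k$ the underlying graph of
a saturated drawing can be prescribed with great freedom. For an absolute
constant $C$ and all $k\ge C$, every graph of minimum degree at least $Ck^2$
has a $k$-simple drawing in which every curve between two non-adjacent
vertices meets some edge at least $2k-C$ times. Kyn\v{c}l, Pach,
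Radoi\v{c}i\'c, and T\'oth showed that one cannot force more than $2k$, and
they reached $\lceil 3k/2\rceil$ with one particular construction. We also
prove that, for all $k$ above an absolute constant, every sufficiently large
graph of bounded degree and minimum degree at least three has a saturated
$k$-simple drawing. Minimum degree two is necessary.
\end{abstract}

\section{Introduction}

A \emph{drawing} of a finite simple graph represents the vertices by distinct
points of the plane, and each edge by a simple arc that joins its endpoints
and avoids the other vertices. Two edges may share only finitely many points,
each of which is a common endpoint or a proper crossing. We use the same name
for an edge and its arc. A graph with a drawing is a \emph{topological
graph}. The drawing is \emph{$k$-simple} if no two edges have more than $k$
common points, endpoints included. For $k=1$ it is called \emph{simple}.

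A graph is saturated for a property if it has the property and loses it
whenever an edge is added. Such graphs have been studied since the work of
Erd\H{o}s, Hajnal, and Moon~\cite{ehm}; see the survey~\cite{ffs}. For
drawings with few crossings per edge, saturation is treated
in~\cite{bt,ckpru}. Here we consider \emph{saturated $k$-simple drawings}, in
which no two non-adjacent vertices can be joined without violating
$k$-simplicity.

Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{kprt} introduced these
drawings in order to learn whether the structure of complete topological
graphs can be transferred to incomplete ones by adding edges. They found
saturated $k$-simple drawings with $n$ vertices and $O(n)$ edges for every
$k$. Hajnal, Igamberdiev, Rote, and Schulz~\cite{hirs} gave sparser examples
for $k=1,2$ and studied vertices of small degree. In both papers a periodic
drawing is designed and then filled up with edges, so there is little control
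over the resulting graph. The lower bounds in~\cite{kprt} come from one
necessary condition: on at least four vertices the minimum degree is at least
two, and at least three if $k=1$. This leaves the question of which graphs
have saturated drawings.

A second question is how badly an extension can fail. Following~\cite{kprt},
a $k$-simple drawing of a non-complete graph is \emph{$(k,l)$-saturated} if
every curve joining two non-adjacent vertices has at least $l$ points in
common with some edge. Ordinary saturation is the case $l=k+1$. In every
$k$-simple drawing, two non-adjacent vertices can be joined by a curve that
meets each edge at most $2k$ times, and for a single pair of vertices this is
best possible~\cite[Theorem~2]{kprt}. For all pairs simultaneously, only
$l=\lceil 3k/2\rceil$ was attained~\cite[Theorem~3]{kprt}, and the range up
to $2k$ was left open.

\begin{table}[b]
\centering
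\begin{tabular}{l|c|c|c}
 & old~\cite{kprt} & new & limit~\cite{kprt}\\
\hline
$l$ for which a $(k,l)$-saturated drawing exists
 & $\lceil 3k/2\rceil$ & $\mathbf{2k-30}$ & $2k$\\
the same, with $O_k(n)$ edges & $k+1$ & $\mathbf{2k-C}$ & $2k$\\
minimum degree that suffices for large & & & \\
\quad graphs of bounded degree & -- & $\mathbf{3}$ & $2$\\
\end{tabular}
\caption{Old and new results for large $k$. Here $C$ is an absolute constant.}
\label{tab}
\end{table}

\paragraph{Our contribution.}
We address both questions for large $k$; see Table~\ref{tab}. In
Sect.~\ref{sec:dense} we show that \emph{every} non-complete graph of minimum
degree at least $Ck^2$ has a $(k,2k-C)$-saturated drawing. This determines
the largest possible $l$ up to an additive constant, also for drawings with
linearly many edges. In Sect.~\ref{sec:sparse} we show that every large graph
of bounded degree and minimum degree at least three has a saturated
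$k$-simple drawing, for all $k$ above an absolute constant. The two sections
are independent, and both use the building blocks of Sect.~\ref{sec:blocks}.
Together they cover all large regular graphs of degree at least three. In
Sect.~\ref{sec:local} we treat a single missing edge and obtain the explicit
value $l=2k-30$.

We borrow one idea from the forcing blocks and grid blocks of~\cite{kprt},
which also underlies the $3$-block of~\cite{hirs}: a curve is first forced to
cross some member of a family of edges, and later to cross the same member
again. Our blocks are different. They rest on a pigeonhole argument, and they
let arbitrarily many edges pass a vertex without crossing each other. This is
what allows us to prescribe the graph.

The constants in Sects.~\ref{sec:dense} and~\ref{sec:sparse} are very large,
and we prove nothing for $k=1,2$. We do not treat vertices of degree two, or
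graphs that have both very small and unbounded degrees.

\section{Screens and sites}\label{sec:blocks}

We tacitly perturb our drawings so that all crossings are proper and no three
edges cross at one point. Our lower bounds on the number of common points
hold for arbitrary continuous curves.

We use the following theorem of Erd\H{o}s~\cite{erdos}: for every $s$ there
is a finite tournament in which any $s$ or fewer vertices are all beaten by
one vertex. Fix such a tournament $T$ for $s=7$ and call its vertices
\emph{types}. No type beats itself, and no two types beat each other.

\subsection{Screens}

A \emph{screen} is an annulus in which edges run along radial segments,
called \emph{strands}, except for the deviations described below. Some
strands that cross the whole annulus are designated as \emph{posts}. The
closed region between two consecutive posts is a \emph{sector}; thus a post
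belongs to two sectors. The screen also contains a number of disjoint closed
concentric annuli, called \emph{zones}.

Let $q$ be a positive integer. A \emph{fold} across a sector $S$ is a piece
of an edge that runs back and forth between the two posts of $S$, turning
just outside $S$ and moving outward at each turn. It traverses $S$ either $q$
or $q+1$ times, and these disjoint traversals are its \emph{passes}. Each
fold lies inside one zone, in a thin concentric annulus of its own, its
\emph{slot}, in which all other edges are radial. The fold \emph{covers} the
strands of $S$ that run through its slot, including the two posts. It has at
most $q+1$ points in common with each of them. Common points of two edges
that do not lie on a pass are called \emph{incidental}.

Suppose that an edge has at most two strands in a screen, none of them a post
or in $S$. Then we can \emph{insert} a fold across $S$ into one of them.
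Inside the slot, the edge leaves this strand, travels around the annulus to
$S$ in a direction that avoids its other strand, makes an even number of
passes, and returns. This causes at most two incidental crossings with any
other strand.

We say that a curve \emph{takes} the sector $S$ in a zone if a piece of it
joins the two boundary circles of the zone within the zone and within $S$.

\begin{lemma}\label{lem:screen}
Let $\gamma$ be a curve that joins the two boundary circles of a screen. In
every zone in which $\gamma$ meets no post, it takes some sector. If $\gamma$
takes $S$ in a zone, then it has at least $q$ points in common with every
fold across $S$ in that zone.
\end{lemma}

\begin{proof}
Some piece of $\gamma$ joins the two boundary circles of the zone within the
zone. If it meets no post, it stays in one sector. Within the zone, every
pass across $S$ separates the inner end of $S$ from the outer end.
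\end{proof}

\subsection{Sites}

Let $A$ be a finite ordered set of \emph{classes}. A \emph{site} is a disk
consisting of a central disk, the \emph{core}, surrounded by one screen for
each class, in increasing order from the inside out. Each screen has $Z$
zones, numbered from the inside out. The core, the screens, and the boundary
of the site are separated by $|A|+1$ further annuli, the \emph{rings}. The
sectors of the screen of class $a$ are, in clockwise order,
\begin{itemize}
\item a number of \emph{side sectors},
\item sectors $L_b$ for $b\le a$, in increasing order of $b$,
\item the \emph{gate},
\item sectors $R_b$ for $b\le a$, in decreasing order of $b$.
\end{itemize}
Two kinds of edges run through a site.

A \emph{resident} leaves the core once or twice, so it has one or two strands
in every screen. In each screen we specify which of these strands are the
posts, and we place every other one in the interior of the gate or of a side
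sector. No sector may contain both strands of a resident. Outside the core,
at most one fold is inserted into a resident, and none if it is a post
somewhere.

A \emph{visitor} has a class $a$ and a zone number $j$. It enters from the
outside along strands in the sectors $L_a$, until it reaches a slot of its
own in zone $j$ of screen $a$. There it crosses the gate, either directly or
by a fold with an odd number of passes. It leaves along strands in the
sectors $R_a$. We order the visitors by class, then by zone number, and then
arbitrarily. Earlier visitors get deeper slots and strands farther from the
gate. Thus the visitors are nested and do not cross in the screens.

It remains to connect the strands in the rings. We cut each ring open on the
side opposite to the gate, between the right and the left strands of the
visitors, and use straight segments in the resulting rectangle. The two
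strands of a resident are matched in their left-to-right order. The visitors
appear in the same order on both sides of the rectangle. In the outermost
ring we can lead the residents to any prescribed points of the boundary.

\begin{lemma}\label{lem:site}
In a site, outside the core, no edge crosses itself, any two visitors are
disjoint, and any two edges have at most $4|A|+12$ incidental crossings.
\end{lemma}

\begin{proof}
The first two statements hold by construction. Two edges cross at most four
times in each ring. Each of them has at most one slot, in which it has at
most four incidental crossings with the other.
\end{proof}

Since the order of the visitors is reversed between entry and exit, a bundle
of parallel visitors can run through any number of sites in a row without a
crossing inside the bundle.

In our drawings every edge is composed of at most four pieces that reach a
large circle around all sites. We \emph{link} the ends of consecutive pieces
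by arcs outside this circle, obtained from straight chords by inversion. Two
such arcs cross at most once. An edge may now cross itself outside the sites.
At each such point we reconnect the four branches without a crossing, in the
way that keeps the edge connected. This yields a simple arc, and it changes
neither the sites nor the common points with other edges.

\section{Saturated drawings of graphs with large degrees}\label{sec:dense}

\begin{theorem}\label{thm:dense}
There is an absolute constant $C$ with the following property. For every
$k\ge C$, every graph of minimum degree at least $Ck^2$ has a $k$-simple
drawing in which every curve joining two non-adjacent vertices has at least
$2k-C$ points in common with some edge.
\end{theorem}

Every vertex gets a site. A curve from $u$ to $v$ has to cross folds in the
cores of both $u$ and $v$. In a suitable screen around $v$ it then either
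avoids the gate, and meets a second fold of an edge that it crossed at $v$,
or takes the gate, and meets a second fold of an edge that it crossed at $u$.
The tournament ensures that no two edges cover each other.

\subsection{The construction}

The following choices depend only on $T$. A \emph{lane} is an element of
$\Lambda=T\times\{\mathrm{in},\mathrm{out}\}$. Order the lanes cyclically.
Between any two consecutive lanes we put a \emph{divider}, and we give it a
type different from the types of these two lanes. For a lane $\lambda$, let
$T(\lambda)$ consist of the types of $\lambda$ and of its two dividers, and
fix a type $t'(\lambda)$ different from the type of $\lambda$.

The classes are the pairs of lanes, $A=\Lambda^2$, in any order. For a class
$a=(\lambda,\mu)$ fix a type $\tau(a)$ that beats every type in
$T(\lambda)\cup T(\mu)\cup\{t'(\lambda)\}$. Each screen of a site has one
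side sector $B_t$ for each type $t$. No screen will have more than
$P=|T|+2|A|+1$ posts. We set $Z=2kP$, and we choose $q\le k$ later.

Orient the given graph so that at least $\lfloor \deg(v)/2\rfloor$ edges
leave each vertex $v$; this can be done along Euler tours. Below, each vertex
reserves $O(Z^2)=O(k^2)$ distinct outgoing edges and prescribes their types.
This is possible if $C$ is large, and the reservations of different vertices
do not interfere. The other edges get arbitrary types.

\paragraph{Cores.}
The core of the site of $v$ consists of $v$ and a screen with $Z$ zones
around it. Its sectors are the lanes. Its posts are the dividers, which are
reserved edges of the types fixed above. Every other edge at $v$ runs
radially through the lane given by its type and by its direction at $v$. Let
$E_v(\lambda)$ be the set of edges in the sector $\lambda$, including the two
dividers. Their types belong to $T(\lambda)$.

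\paragraph{Outer screens.}
The residents are the edges at $v$. The posts of screen $(\lambda,\mu)$ are
further reserved edges of type $t'(\lambda)$. In the core they run through
the lane $(t'(\lambda),\mathrm{out})\ne\lambda$, so they do not belong to
$E_v(\lambda)$. In screen $(\lambda,\mu)$, the edges of $E_v(\lambda)$ run
through the gate, and every other resident that is not a post runs through
the side sector of its type. All visitors of class $b$ will have type
$\tau(b)$. Hence, for each sector $S$ other than the gate, the strands in the
interior of $S$ have one type $t(S)$, namely $t$ for $B_t$ and $\tau(b)$ for
$L_b$ and $R_b$.

\paragraph{Guards.}
For every class $a=(\lambda,\mu)$, all $i,j\in\{1,\dots,Z\}$, and every
sector $S$ of screen $a$ other than the gate, $v$ reserves a \emph{guard}
$g_v(a,i,j,S)$. Its type beats all types in
$T(\lambda)\cup\{t'(\lambda),t(S)\}$. We insert two folds into it at the site
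of $v$: one across $\lambda$ in zone $i$ of the core, and one across $S$ in
zone $j$ of screen $a$. By the choice of its type, the guard lies in neither
of these sectors.

\paragraph{Messengers.}
For every class $a=(\lambda,\mu)$ and all $i,j\in\{1,\dots,Z\}$, the vertex
$v$ reserves a \emph{messenger} $m_v(a,i,j)$ of type $\tau(a)$. We insert a
fold into it across $\mu$ in zone $i$ of the core of $v$. In addition, the
messenger is a visitor of class $a$ and zone number $j$ at the sites of all
vertices other than its own two endpoints. At the site of such a vertex $w$
it crosses the gate by a fold if $w$ is not adjacent to $v$, and directly
otherwise.

\paragraph{The whole drawing.}
Place the sites along a horizontal line, with the gates on top. All
messengers follow this line as one parallel bundle. At the site of one of its
endpoints, a messenger leaves the bundle, passes below the site, and rejoins
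the bundle, crossing every other messenger at most twice. The residents of
each site leave it vertically upward. Finally we link the two vertical pieces
of every edge, via its horizontal piece if it is a messenger.

\subsection{Counting common points}

\begin{lemma}\label{lem:cover}
For any two edges $e$ and $f$, there is at most one pair consisting of a fold
of one of them and a strand of the other that it covers.
\end{lemma}

\begin{proof}
By construction, a fold of $e$ covers a strand of $f$ only if the type of $e$
beats the type of $f$. So we may assume that no fold of $f$ covers a strand
of $e$. No sector contains two strands of one edge. It remains to show that
two different folds of $e$ cannot both cover $f$.

Let $e$ be a guard of $v$ for the class $(\lambda,\mu)$. Its first fold
covers $E_v(\lambda)$. Its second fold covers only residents outside
$E_v(\lambda)$ and visitors, and the visitors of this site are not incident
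to $v$. So no edge is covered twice.

Let $e$ be a messenger of $v$ for the class $(\lambda,\mu)$. Its fold in the
core of $v$ covers only edges at $v$. Each other fold lies at the site of a
vertex $w\ne v$ not adjacent to $v$, and it covers $E_w(\lambda)$ and two
posts of type $t'(\lambda)$. All these edges are incident to $w$, hence not
to $v$. The only remaining possibility is that $f$ is covered in this way at
both of its endpoints. Dividers and posts are outgoing edges. So, at its
head, $f$ lies in the interior of the lane $\lambda$, which means that
$\lambda=(t,\mathrm{in})$ for the type $t$ of $f$. At its tail, $f$ must then
be a divider of $\lambda$ or a post of type $t'(\lambda)$. But none of these
has type $t$.
\end{proof}

Next we count the incidental common points of two edges. At the site of a
vertex incident to neither edge there are none, because only visitors can be
involved. There are at most four other sites. Each contributes at most
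$4|A|+12$ points outside the core, by Lemma~\ref{lem:site}, and at most five
in the core, including the vertex. The detours below these sites contribute
at most eight points and the linking arcs at most four. Thus the total is
bounded by an absolute constant $C_1$. We set $q=k-C_1-1$. By
Lemma~\ref{lem:cover}, the drawing is $k$-simple.

\subsection{Curves between non-adjacent vertices}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\gamma$ join two non-adjacent vertices $u$ and $v$, and suppose that it
has fewer than $2q$ points in common with every edge. Then it meets the posts
of any one screen fewer than $2kP=Z$ times. By Lemma~\ref{lem:screen}, it
takes some sector in some zone of every screen around $u$ or $v$.

Suppose that $\gamma$ takes the lane $\mu$ in zone $i$ of the core of $u$,
and the lane $\lambda$ in zone $i'$ of the core of $v$. Let
$a=(\lambda,\mu)$, and suppose that $\gamma$ takes the sector $S$ in zone $j$
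of screen $a$ at the site of $v$. If $S$ is not the gate, then $\gamma$ meets
both folds of the guard $g_v(a,i',j,S)$ at least $q$ times each. If $S$ is
the gate, consider the messenger $m_u(a,i,j)$. Since $u$ and $v$ are not
adjacent, it visits the site of $v$ and has a fold across $S$ in zone $j$.
The curve $\gamma$ meets this fold, and also the fold in the core of $u$, at
least $q$ times each. Both cases contradict our assumption. As
$2q=2k-2C_1-2$, the theorem follows for sufficiently large $C$.
\end{proof}

Applying the theorem to graphs whose degrees are close to $Ck^2$, we obtain
the following.

\begin{corollary}
For $k>C$ and all sufficiently large $n$, there is a $(k,2k-C)$-saturated
drawing with $n$ vertices and $O(k^2n)$ edges.
\end{corollary}

\section{Saturated drawings of graphs with small degrees}\label{sec:sparse}

\begin{theorem}\label{thm:sparse}
There is an absolute constant $k_0$ with the following property. For every
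$k\ge k_0$ and every $\Delta$ there is an $n_0$ such that every graph with at
least $n_0$ vertices, minimum degree at least $3$, and maximum degree at most
$\Delta$ has a saturated $k$-simple drawing.
\end{theorem}

A vertex of degree three has too few edges to supply its own guards. We first
show that three edges can force a curve to cross many foreign edges, and we
use these as guards. Then we let every guard serve many sites.

\subsection{The trap configuration}

A \emph{chord} of a disk is a simple arc in it that joins two boundary
points.

\begin{lemma}\label{lem:trap}
Let $c$ be an odd positive integer and $k\ge(9c+5)^2+c$. There is a number
$h$ such that for all $d\ge3$ and $M\ge1$ one can draw in a disk a point $v$,
$d$ simple arcs from $v$ to the boundary, and $h$ groups of $M$ chords each,
called \emph{cables}, with the following properties.
\begin{enumerate}
\item The chords are pairwise disjoint. Each arc has at most $k-c$ points in
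common with each other arc and with each chord.
\item If a curve from $v$ to the boundary has at most $k$ points in common
with each arc, then there is a cable all of whose chords it meets at least
$c$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the origin. Let $Y$ be the union of the negative $y$-axis and its
images under the rotations by $120^\circ$ and $240^\circ$, and let $U$ be the
set of points at distance at most $2$ from $Y$. The points at distance
between $1$ and $2$ from $Y$ form three V-shaped \emph{bands}. The upper band
is given by $2\le\sqrt3\,y-|x|\le4$, and the other two lie in $|x|\ge1$.

\emph{The arcs.} Put $m=3c+1$, $p=k-3c$, and $\delta_j=j/(4m)$. The polygonal
arc $\pi_0$ starts with the points $(0,0)$, $(0,3)$, $(\delta_1,3)$. For
$j=1,\dots,m$ it continues through
\[
(\delta_j,-\delta_j),\quad(-\delta_j,-\delta_j),\quad
(-\delta_j,3+\delta_j),\quad(\delta_{j+1},3+\delta_j).
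\]
So it spirals $m$ times around $v$, and each turn has its top outside $U$.
Next it goes to $(\delta_{m+1},-5)$ and to $(3,-5)$. Then it zigzags down
along $p$ horizontal segments from $x=\pm3$ to $x=\mp3$, at the heights
$-6,\dots,-5-p$, joined by vertical unit segments. Finally it runs straight
down. Let $\sigma_0$ be its last horizontal segment. Rotating by $120^\circ$
and $240^\circ$ gives $\pi_1,\pi_2$ and $\sigma_1,\sigma_2$. Our disk is
centered at $v$ and contains all corners of these arcs in its interior. The
remaining $d-3$ arcs are straight segments that point almost vertically
upward, within the strip $-\delta_1<x\le0$.

The first part of $\pi_0$ lies in the strip $|x|<1/2$, and the rest lies in
$\{|x|\le3,\ y\le-5\}$. The latter set avoids the rotated copies of both
sets, and the rotated strips overlap only in the open unit disk. There each
$\pi_i$ has $3m+2$ segments. Hence any two of the $d$ arcs have at most
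$(3m+2)^2\le k-c$ common points.

\emph{The chords.} The arcs $\pi_i$ cross the bands in disjoint segments,
which we call \emph{rungs}. In the three bands, $\pi_0$ has $2m+2$, $p+1$,
and $p$ rungs, and $2m+2\le p+1$. The two extreme rungs of each band lie on
two of the segments $\sigma_i$. A \emph{cell} is the part of a band between
two consecutive rungs. Choose $3k+1$ disjoint closed subintervals of $[1,2]$.
A \emph{layer} is the set of points whose distance from $Y$ lies in one of
them.

For every layer and every cell we draw one cable. Each of its chords follows
the band of this cell from one end to the other, in a narrow part of the
layer reserved for it. On the way it runs $c$ times back and forth across the
cell, turning just outside the cell. So it crosses two rungs $c$ times and
all other rungs of the band once. It therefore meets each $\pi_i$ at most
$p+1+2(c-1)<k-c$ times, and each remaining arc at most $c$ times. This proves
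the first property.

\emph{Leaving the trap.} Let $\gamma$ be a curve as in the second property.
Follow it from $v$ until it first reaches the boundary of $U$ or a segment
$\sigma_i$. Within $U$, each of the $m$ turns of $\pi_i$ separates $v$ from
$\sigma_i$, and a curve that reaches $\sigma_i$ also meets all $p$ segments
of the zigzag. Since $m+p=k+1$, the curve cannot reach $\sigma_i$ in this
way. So it reaches the boundary of $U$, after crossing a band from side to
side between the extreme rungs. In one of the $3k+1$ layers, $\gamma$ has no
point in common with $\pi_0\cup\pi_1\cup\pi_2$. It crosses this layer within
a single cell, and so it meets every chord of the corresponding cable at
least $c$ times.
\end{proof}

\subsection{A blocking site}

Let $c$ be an odd absolute constant, to be fixed in Lemma~\ref{lem:simple}.
Let $k_0=(9c+5)^2+c$ and $q=k-c+1$. Note that $2q>k$.

Now the classes are the types, $A=T$, in any order. Every screen has five
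side sectors $B_0,\dots,B_4$, with indices modulo $5$. It has at most
$P=2|T|+6$ posts and $Z=2kP+1$ zones. The core of the site of a vertex $v$ is
a trap from Lemma~\ref{lem:trap}, whose arcs belong to the edges at $v$.
These edges run through the gate of every screen. The other residents are
called \emph{guards}. They have two strands and are of two kinds.
\begin{itemize}
\item \emph{Weavers.} Each cable contains exactly one chord for every choice
of a screen, a zone, and a sector $S$ of that screen other than the gate.
This chord continues as a weaver, into which we insert a fold across $S$ in
that zone. If $S=B_i$, then in all screens the two strands of the weaver lie
in $B_{i+1}$ and $B_{i+2}$, and its type is arbitrary. If $S=L_t$ or $S=R_t$,
then they lie in $B_0$ and $B_1$, and its type is $t$.
\item \emph{Post guards.} Every post of screen $t$ is a strand of a separate
guard of type $t$. In that screen, the other strand of this guard lies in a
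side sector that does not contain the post. In the other screens its strands
lie in $B_0$ and $B_1$. In the core it is a tiny chord that meets nothing.
\end{itemize}
Thus a site has $N$ \emph{roles} for guards, each with a type, where $N$
depends only on $k$.

\begin{lemma}\label{lem:guards}
\begin{enumerate}
\item Apart from incidental crossings outside the core, two residents of a
site have at most $q+1$ common points in it.
\item If a guard covers a visitor of class $t$ or is covered by it, then the
guard has type $t$. This happens for at most one fold and one strand in the
site.
\item Let $\gamma$ be a curve from $v$ to the boundary of its site that has
at most $k$ points in common with every edge. Then the only sector that
$\gamma$ can take in a zone is the gate.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The edges at $v$ have no folds here and are not covered by guards, so
Lemma~\ref{lem:trap} applies to every pair that includes one of them. Two
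guards are disjoint in the core. Each has at most one fold, which covers at
most one strand of the other. They could cover each other only if they were
weavers across $B_i$ and $B_j$ with $i-j\in\{1,2\}$ and $j-i\in\{1,2\}$,
which is impossible modulo~$5$.

2. Such a guard is a weaver across $L_t$ or $R_t$, or it provides a post of
the gate in screen $t$.

3. By Lemma~\ref{lem:trap}, $\gamma$ meets all chords of some cable at least
$c$ times. If it took a sector other than the gate, then by
Lemma~\ref{lem:screen} it would meet one of these weavers at least $c+q>k$
times.
\end{proof}

\subsection{Sharing the guards}

Let $G$ be a graph as in Theorem~\ref{thm:sparse} with $n$ vertices, where
$n$ is sufficiently large in terms of $k$ and $\Delta$. Fix a prime
$r\ge\max\{|T|,20\Delta(\Delta+N)\}$ and put $W=\lceil2n/r^2\rceil$. The
\emph{positions} are the points of $\{1,\dots,W\}\times\{1,\dots,r^2\}$. They
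lie in $r^2$ horizontal \emph{rows}. Identify the rows with the elements of
$\mathbb Z_r^2$ and the types with distinct elements of $\mathbb Z_r$. For a
type $t$, the \emph{$t$-groups} are the $r$ sets of rows $(\alpha,\beta)$ on
which $\beta-t\alpha$ is constant. Two distinct rows lie in a common
$t$-group for at most one $t$.

To every pair consisting of a role, of type $t$ say, and a $t$-group we
assign a different integer $s\in\{1,\dots,Nr\}$. For each integer $b$, the
positions on the line $x=sy+b$ whose rows belong to this group form a
\emph{route} for this role. Every position lies on exactly one route for each
role. A route has at most one position in each row and at most $r$ in total,
and two routes share at most one position. The number of nonempty routes is
at most $Nr(W+Nr^3)\le3Nn/r$.

We place the vertices at distinct positions so that no two adjacent vertices
lie on a common route. This can be done greedily, since at least $n$
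positions are always free and at most $\Delta Nr$ of them are excluded. From
now on, a route is regarded as the set of vertices on it, and empty routes
are discarded.

We also fix a family $\mathcal I$ of $O_\Delta(\log n)$ independent sets such
that any two non-adjacent vertices lie in one of them. The argument is
standard; cf.\ Alon~\cite{alon}. Select each vertex with probability $1/2$
and keep the selected vertices that have no selected neighbor. A given
non-adjacent pair is kept with probability at least $2^{-2\Delta-2}$, so
$O_\Delta(\log n)$ independent trials cover all pairs with positive
probability.

Some edges of $G$ will be \emph{special}. Each route gets one edge as its
guard, which inherits the type of the role. In addition we need one
\emph{messenger} $m(I,t,X,j)$, of type $t$, for every $I\in\mathcal I$, every
type $t$, every $j\in\{1,\dots,Z\}$, and every set $X$ that consists of one
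row or of two rows from different $t$-groups. These are $O(\log n)$
messengers. The \emph{stations} of an edge are its two endpoints and, if it
is a guard, the vertices of its route.

\begin{lemma}\label{lem:choice}
The special edges can be chosen so that the following holds.
\begin{enumerate}
\item They form a matching, and no guard has an endpoint on its route.
\item Any two edges of $G$ have at most one common station.
\item If an edge has a station in a row of a messenger, then none of its
stations is an endpoint of this messenger.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the system of vertex sets formed by the edges and the routes. Any
two of its members share at most one vertex. We treat the routes one by one.
For a route $\rho$, call a vertex \emph{forbidden} if it is an endpoint of an
edge chosen earlier or if it lies in a member that meets $\rho$. Choose an
edge $e$ with no forbidden endpoint, and replace the two members $\rho$ and
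$e$ by their union. No other member meets both, so any two members still
share at most one vertex. At all times, a member has at most $r+2$ vertices
and a vertex lies in at most $\Delta+N$ members. In the end, the members are
the sets of stations of the edges.

Next we choose the messengers one by one. Now a vertex is forbidden if it is
an endpoint of an edge chosen earlier, or if it lies in a member that
contains a vertex from a row of the messenger.

In each step, the number of forbidden vertices is at most
\[
\frac{6Nn}{r}+2W(\Delta+N)(r+2)+O(\log n)
\le\frac{12(\Delta+N)n}{r}+O(\log n)<\frac n\Delta .
\]
They are incident to fewer than $n$ edges, while $G$ has at least $3n/2$
edges. So a choice is always possible.
\end{proof}

\subsection{The saturated drawing}

We put a tiny site at the position of every vertex. A guard follows the line
of its route. It enters the sites on its route in its role, and it passes
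around any other site on this line along a small semicircle. The messenger
$m(I,t,X,j)$ follows the rows in $X$ and visits all their sites, with class
$t$ and zone number $j$. The messengers of a row form one parallel bundle. At
the site of a vertex $v$, this messenger crosses the gate by a fold if and
only if
\begin{quote}
$v\in I$, and $t$ beats the type of the special edge at $v$, if there is one.
\end{quote}
The edges at a vertex leave its site in parallel along a ray. All rays have
the same direction, chosen so that no ray contains a second position.
Finally, we link the pieces of each edge. By parts 1 and 3 of
Lemma~\ref{lem:choice}, no edge enters a site in two capacities, so all
self-crossings lie outside the sites and can be removed.

\begin{lemma}\label{lem:simple}
If $c$ is a sufficiently large absolute constant, then the drawing is
$k$-simple.
\end{lemma}

\begin{proof}
Every edge follows at most four straight pieces: two rays, and possibly one
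line or at most two rows. Two messengers do not cross along a common row.
Pieces of two edges otherwise meet only near a single point. By
Lemma~\ref{lem:site}, the number of incidental crossings of two edges outside
the cores is therefore bounded by a constant $C_2$ that depends only on $T$.
Let $c\ge C_2+2$, so that $q+1+C_2\le k$. It suffices to show that two edges
$e$ and $f$ have at most $q+1$ other common points.

These points arise in two ways. First, $e$ and $f$ may be residents of the
same site. Its vertex is then a common station, so there is at most one such
site. By Lemma~\ref{lem:guards} it contributes at most $q+1$ points.

Second, one of the edges, say $f=m(I,t,X,j)$, may visit the site of a station
$v$ of $e$, where one of the two covers the other. By part 3 of
Lemma~\ref{lem:choice}, $e$ and $f$ then have no common station, and the
first way does not occur. We show that there is only one such covering. There
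are two possibilities.
\begin{enumerate}
\item[(a)] The edge $e$ ends at $v$, and $f$ has a fold there. Since $I$ is
independent, this happens for at most one endpoint of $e$. If $e$ is special,
it happens only if $t$ beats the type of $e$. In particular, if $e$ is a
messenger too, it cannot also happen with $e$ and $f$ exchanged.
\item[(b)] The edge $e$ is a guard at $v$. By Lemma~\ref{lem:guards} it has
type $t$, and there is only one covering at $v$. The route of $e$ lies in one
$t$-group and has at most one vertex in each row. So $v$ is its only vertex
in the rows of $X$.
\end{enumerate}
Cases (a) and (b) exclude each other, because $t$ does not beat itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Suppose that a curve $\gamma$ joins two non-adjacent vertices $u$ and $v$ and
has at most $k$ points in common with every edge. At most two special edges
end at $u$ or $v$. Some type $t_1$ beats their types, and some type $t_2$
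beats their types and also $t_1$. Let $X$ be the set of rows of $u$ and $v$.
For at least one $t\in\{t_1,t_2\}$, the set $X$ consists of one row or of two
rows from different $t$-groups. Choose $I\in\mathcal I$ with $u,v\in I$.

The curve $\gamma$ meets the posts of the two screens of class $t$ around $u$
and $v$ at most $2kP<Z$ times in total. Hence there is a $j$ such that it
meets no post in zone $j$ of either screen. By Lemmas~\ref{lem:screen}
and~\ref{lem:guards}, it takes the gate in both of these zones. The messenger
$m(I,t,X,j)$ has a fold across the gate in both zones. So $\gamma$ meets it
at least $2q>k$ times, a contradiction.
\end{proof}

\begin{corollary}
Let $k>\max\{C,k_0\}$ and let $n$ be sufficiently large. Every graph on $n$
vertices whose degrees are at least $3$ and differ by at most one has a
saturated $k$-simple drawing. In particular, every integer between $3n/2$ and
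$\binom n2$ is the number of edges of a saturated $k$-simple drawing with $n$
vertices.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:dense} if the minimum degree is at least $Ck^2$, and
Theorem~\ref{thm:sparse} with $\Delta=Ck^2+1$ otherwise. Graphs whose degrees
differ by at most one exist for every number of edges.
\end{proof}

\section{Local saturation}\label{sec:local}

If only one edge is missing, then two screens suffice and the additive loss
is small. The following bound exceeds $\lceil3k/2\rceil$ for all $k\ge62$.

\begin{theorem}
For every $k\ge16$ there is a $(k,2k-30)$-saturated drawing of a complete
graph minus one edge.
\end{theorem}

\begin{proof}
Let $uv$ be the missing edge and put $q=k-15$. Here all folds have exactly
$q$ passes. We surround each of $u$ and $v$ by a screen with $20k$ zones and
five sectors, numbered modulo $5$. The edges at $u$ cross the screen of $u$
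radially, and five of them are its posts; likewise for $v$.

For $z\in\{1,\dots,20k\}$ and $i,j\in\mathbb Z_5$ we take an edge $g(z,i,j)$
with two new endpoints, and we order these edges lexicographically. Each has
a slot in zone $z$ of both screens. Around $u$, the zones and slots follow
this order from the inside out, and around $v$ from the outside in. The edge
$g(z,i,j)$ has two strands in each screen, running from the outer boundary to
its slot.
\begin{itemize}
\item Around $u$, the strands lie in the interiors of the sectors $j+1$ and
$j+2$, and the edge has a fold across sector $i$.
\item Around $v$, the strands lie in the interiors of the sectors $i+1$ and
$i+2$, and the edge has a fold across sector $j$.
\end{itemize}
In each screen, the edge enters along a strand that is not in the sector of
its fold, travels to that sector, makes the fold, and travels to its other
strand, always moving outward in the slot and avoiding its first strand. In
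its slot it has at most two incidental crossings with any strand.

Let $g=g(z,i,j)$ precede $g'=g(z',i',j')$. Around $u$, only $g'$ can cover
$g$, and this requires $i'-j\in\{1,2\}$. Around $v$, only $g$ can cover $g'$,
and this requires $j-i'\in\{1,2\}$. These conditions exclude each other.
Hence $g$ and $g'$ cross at most $q+8$ times in the two screens.

Take a further disk $\Omega$. Deform the two screens so that they touch
$\Omega$ from the outside along two arcs, which contain the outer ends of all
strands. Along the boundary of $\Omega$ we place, in this order, the first
endpoints of all edges $g$, the arc of $u$, the arc of $v$, and the second
endpoints. Each $g$ now has six points on this circle. We complete it by
three disjoint straight segments in $\Omega$, which join the first and
second, the third and fourth, and the fifth and sixth of these points. The
first segment of one edge cannot cross the third segment of another, so two
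such edges have at most $q+8+7=k$ common points in total.

Join $u$ and $v$ to all new vertices by continuing their radial edges with
straight segments in $\Omega$. Join all non-adjacent pairs of new vertices by
straight segments. Each of these edges has at most $q+5$ points in common
with an edge $g$, and any two of them have at most two common points. So the
drawing is $k$-simple, and $uv$ is its only missing edge.

Suppose that a curve from $u$ to $v$ has fewer than $2q$ points in common
with every edge. It meets the ten posts fewer than $20k$ times, so for some
$z$ it meets no post in zone $z$ of either screen. By
Lemma~\ref{lem:screen}, it takes some sector $i$ around $u$ and some sector
$j$ around $v$ in these zones. Then it meets $g(z,i,j)$ at least $2q$ times,
a contradiction. Since $2q=2k-30$, this proves the theorem.
\end{proof}

\end{document}
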